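# Directed transport in a slowly forced periodic potential in the limit of vanishing friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leoncini, Neishtadt and Vasiliev found the average velocity of a particle in a periodic potential under a slow periodic force of zero mean. They assumed a uniform distribution over the chaotic domain. We couple the particle to a heat bath of arbitrary positive temperature, let the coupling tend to zero, and prove that the distribution in this domain is then asymptotically uniform. No ergodic or random-phase hypothesis is used. For a small force we obtain the whole limiting distribution and its velocity. For a force of order one and period $2\pi/\varepsilon$, we prove their formula, which is of order $1/\varepsilon$, with a bounded error. For the harmonic potential we also find the next term.

## 1. Introduction

A force with zero time average can make a particle drift along a periodic potential if certain symmetries are broken [1,2]. Numerical studies show that this ratchet current grows strongly as friction is reduced [3]. Without friction, the velocity of a chaotic trajectory is usually computed as an average over the chaotic domain with respect to area. This is the basis of the sum rule of [4].

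Consider the equation

$$\ddot q+U'(q)=\tilde f(t)-\gamma\dot q+\sqrt{2\gamma\theta}\,\xi(t),\tag{1}$$

where $\xi$ is standard white noise, $\gamma$ is the friction and $\theta>0$ is the temperature. Leoncini, Neishtadt and Vasiliev [5] studied the case $\gamma=0$ with a slow force. For $\tilde f=-F'(\varepsilon t)$ the chaotic domain has width of order $1/\varepsilon$ (see also [6]), and they obtained the velocity

$$V\approx\frac m\varepsilon,\qquad m=\frac{F_{\max}+F_{\min}}2-\langle F\rangle .\tag{2}$$

Angle brackets denote the time average. For a force of amplitude $\varepsilon$ they obtained formula (20) below.

Both formulas assume that the adiabatic invariant becomes uniformly distributed. In [5] this is supported by a random-phase argument and by numerics. The rigorous results on repeated resonance crossings in [7,8] are limit theorems on finite intervals of rescaled time. The recent proofs of positive metric entropy [9] concern the standard map. For $\gamma>0$ the velocity is known to exist, and its response to a weak force has been computed [10]. The usual low-friction averaging [11] requires an integrable Hamiltonian. Nearly equal occupation of chaotic states under weak coupling to a bath has been observed in quantum models [12].

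Our objective is to derive the uniform distribution, and hence the velocity, from (1) as $\gamma\to0$. The conclusion is not automatic. Friction pulls the adiabatic invariant towards the value with zero mean velocity, and for $U=0$ the current vanishes at every $\gamma>0$. We show that (2) nevertheless holds at every temperature, with error $O(1)$. The error tends to zero if the force at some moment exceeds the critical tilt at which the potential wells disappear. The limits are taken in the order $t\to\infty$, $\gamma\to0$, $\varepsilon\to0$. We do not prove ergodicity of the system with $\gamma=0$.

In Section 2 we locate the invariant circles that bound the chaotic domain. In Section 3 we prove two-sided bounds on the limiting density, valid for a force of any period. Section 4 gives the velocity for a small force, and Section 5 for a force of order one.

## 2. Main equations. Boundaries of the chaotic domain

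Let $U$ be smooth and $2\pi$-periodic, with $\max U=0$ attained at only one point of the period. The harmonic potential is $U=-\omega_0^2(1+\cos q)$. Let $F$ be smooth, nonconstant and $2\pi$-periodic. Put $f=-F'$, $\Delta=F_{\max}-F_{\min}$ and

$$\tilde f=\varepsilon Mf(\tau),\qquad \Phi=MF(\tau),\qquad \tau=\varepsilon t,\qquad 1\le M\le1/\varepsilon .\tag{3}$$

The two cases of [5] are $M=1$ and $M=1/\varepsilon$. Positive constants $c,C$ may depend on $U,F,\theta$, but not on $\varepsilon,M,\gamma$.

In this section $\gamma=0$. Let $p=\dot q$ and $H_0=p^2/2+U$. A rotation of $H_0$ has signed action $I=\frac1{2\pi}\int_0^{2\pi}p\,dq$, energy $h(I)$ and frequency $\omega=h'(I)$. Here

$$|I|>I_s=\frac1{2\pi}\int_0^{2\pi}\sqrt{-2U}\,dq,$$

and we set $h=0$ for $|I|\le I_s$. The adiabatic invariant of rotations is $J=I+\Phi$. The separatrix sweeps the values of $J$ between

$$J_-=MF_{\min}-I_s\quad\text{and}\quad J_+=MF_{\max}+I_s .\tag{4}$$

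In the variables $(q,p+\Phi)$ the system has a periodic Hamiltonian on the cylinder. Its map $\Pi$ over the period $T=2\pi/\varepsilon$ preserves area, has zero net flux, and is a finite composition of twist maps.

An *invariant circle* is a noncontractible Jordan curve invariant under $\Pi$, together with its images under the flow. By Birkhoff's theorem [13], it is at each time a Lipschitz graph $p=\psi(q,t)$. Its trajectories minimize the action between any two of their points, with $q$ lifted to $\mathbb R$.

Two trajectories on such a graph never meet. The Riccati equation for the ratio of their differences in $p$ and $q$ therefore gives $|\psi_q|^2\le\max|U''|$. The *action* of the circle, $\Phi+\frac1{2\pi}\int\psi\,dq$, does not depend on $t$.

We first exclude invariant circles by minimality, as in converse KAM theory [14].

**Lemma 1.** *Let $0<\eta<I_s$. For small $\varepsilon$, uniformly in $M$, no invariant circle has its action in $[J_-+\eta,J_+-\eta]$.*

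*Proof.* Suppose such circles exist for a sequence $\varepsilon\to0$. Shift time so that the mean of $\psi(\cdot,0)$ has modulus at most $I_s-\eta$. Along a subsequence, $\tilde f$ tends to a constant $f_0$, and $\psi$ converges locally uniformly. The limit is a Lipschitz graph carried by the flow of $\ddot q=f_0-U'$, and its trajectories are minimizing.

Let $f_0=0$. A trajectory with $H_0<0$ is bounded, and its action grows at least as $|H_0|t$. Resting at the maximum of $U$ costs no action, so this trajectory is not minimizing. Thus $\psi^2\ge-2U$. Then $\psi$ vanishes at no more than one point of the circle, and its mean has modulus at least $I_s$. This is a contradiction.

Let $f_0>0$; the case $f_0<0$ is symmetric. Put $U_0=U-f_0q$. As $t\to-\infty$ we have $\psi\to-\infty$, so all trajectories on the graph come from $q=+\infty$. Their energy $E=\psi^2/2+U_0$ takes every real value. Hence every incoming trajectory is minimizing, as are its time shifts.

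Let two of them, with energies $E<E'$, pass a distant point $q_0$ at the same moment. The second initially moves ahead. Distinct minimizers cannot meet twice, so it cannot return to $q_0$ first. The return time $t_r(E)\in(0,\infty]$ is therefore nondecreasing. It is finite at regular values of $U_0$, and hence everywhere.

Suppose $U_0'(q_1)=0$. The last point at which $U_0$ attains its maximum over $[q_1,\infty)$ is then critical, and its energy has $t_r=\infty$. This is impossible, so $U_0'<0$ everywhere.

Let $n(E)=1/|U_0'|$ at the point where $U_0=E$. This function has period $2\pi f_0$. With $N=-U_0(q_0)$ and bounded $E$,

$$t_r(E)=\sqrt2\int_0^N n(E-u)\,u^{-1/2}du+O(N^{-1/2}).$$

The integral is periodic in $E$. Since $t_r$ is monotone, the oscillation of the integral is $O(N^{-1/2})$. Its Fourier coefficients are $n_k\int_0^Ne^{-iku/f_0}u^{-1/2}du$, and for $k\ne0$ these Fresnel integrals have nonzero limits. So $n$ is constant. Then $U$ is constant, a contradiction. ∎

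Outside the swept interval, circles are abundant. This is Arnold's perpetual adiabatic invariance [15], which we need uniformly in $M$ and $J$.

We use the KAM theorem in the following form [16]. Consider the map $(x,y)\mapsto(x+\alpha(y),y)$ for $-1\le y\le2$, with $\alpha'$ bounded away from zero and bounded in $C^k$, where $k$ is large. There is $a>0$ such that every smooth exact symplectic map $\delta$-close to it in $C^k$, with $\delta$ small, has the following property. There are a function $\delta^a$-close to $y$ in $C^1$ and a closed subset of $[0,1]$ of measure at least $1-\delta^a$, such that the corresponding level curves are invariant. The map on each of these curves is $C^1$-conjugate to an irrational rotation.

**Lemma 2.** *Fix $\eta>0$ and put $d=J-MF_{\max}$. In the region where $J\ge J_++\eta$ and $\varepsilon/d$ is small enough, there are a function $Y$ and a closed set $K\subset\mathbb R$ with these properties.*

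1. *$Y$ is constant along trajectories for $0\le t<T$. Its levels $Y=\kappa\in K$ are invariant circles, on which $\Pi$ is $C^1$-conjugate to irrational rotations.*
2. *$Y-J$ and its first derivatives in $q,p$ tend uniformly to zero as $\varepsilon/d\to0$.*
3. *The complement of $K$ has measure at most $(\varepsilon/d)^2$ in each unit interval.*

*The symmetric statement holds for $J\le J_--\eta$.*

*Proof.* Let $x$ be the angle conjugate to $I$. In the variables $(x,J)$ the Hamiltonian is

$$h(I)+\tilde f\,(x-q),\qquad I=J-\Phi\ge d .$$

Here $h'\asymp I$ and $h''\asymp1$. The difference $x-q=O(I^{-2})$ is a smooth function of $x$ and $1/I$. Since $F'^2\le C(F_{\max}-F)$, we have $|\tilde f|\le C\sqrt{\varepsilon I}$. Also $\partial_t^l\tilde f=O(\varepsilon^l)$ for $l\ge1$.

Say that $b$ has order $n$ if

$$|\partial_x^i\partial_J^j\partial_t^lb|\le C_{ijl}\,\varepsilon^{l/2}(\varepsilon/I)^{n/2}\quad\text{for all }i,j,l.$$

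The perturbation has order 1. If its $x$-dependent part $b$ has zero mean and order $n$, solve $h'\chi_x=b$. Then $I\chi$ has order $n$. The transformation generated by $\chi$ removes $b$. The new terms come from $\partial_t\chi$ and from brackets of $\chi$ with terms of positive order, so they have order $n+1$.

Derivatives of the integrable flow grow only polynomially in $T$. After finitely many steps, the flow for $0\le t\le T$ therefore differs in $C^k$ from an integrable flow by any prescribed power of $\varepsilon/d$.

On intervals of $J$ of length $1/T$, rescaled to unit length, the twist of the period map is of order one. Apply the KAM theorem on each interval. Delete short end pieces from the resulting sets, and join the functions across these gaps. Finally, transport the function by the flow. The rescaled twist is bounded for $t\le T$, so property 2 persists. ∎

The same proof applies to oscillations, with $J=I=\frac1{2\pi}\oint p\,dq$ and with $\varepsilon$ in place of $\varepsilon/d$. The frozen Hamiltonian is $H_0$ if $M=1$, and $H_0-f(\tau)q$ if $M=1/\varepsilon$. One takes a compact interval of actions whose orbits exist for all $\tau$ and satisfy $d\langle\omega\rangle/dI\ne0$. The invariant curves are then contractible.

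For bounded $g$ with compact support in any of these regions, put

$$\varphi=\int_{K\cap(-\infty,Y]}g(\kappa)\,d\kappa,\qquad \varphi_p=g(Y)\mathbf 1_K(Y)Y_p .\tag{5}$$

Extended by constants, $\varphi$ is a Lipschitz, $T$-periodic, exact first integral.

## 3. Distribution in the limit of vanishing friction

Write $\langle\!\langle g\rangle\!\rangle=\langle\int g\,dq\,dp\rangle$ and $X=\partial_t+p\,\partial_q+(\tilde f-U')\partial_p$. A $T$-periodic function $v$ is *invariant* if $Xv=0$ in the sense of distributions.

For $\gamma>0$, equation (1) has a unique $T$-periodic probability density $\rho_\gamma$. It is smooth and positive, has all moments, and satisfies

$$X\rho=\gamma\,\partial_p(\theta\rho_p+p\rho).\tag{6}$$

For every initial condition, time averages of polynomially bounded observables converge almost surely to their averages under $\rho_\gamma$ [10, Propositions 1 and 2]. In particular, $q(t)/t\to V_\gamma=\langle\!\langle p\rho_\gamma\rangle\!\rangle$.

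**Balance relations.** Call $\varphi$ *admissible* if it is bounded and invariant, is constant near each end of the cylinder, and has $\varphi_p\in L^2$. Let $\beta$ be smooth, with $\beta(0)=0$ and $\beta''$ compactly supported in $(0,\infty)$. Multiply (6) by $\varphi\beta'(\rho)$ and integrate. The left side vanishes, so $\gamma$ cancels:

$$\langle\!\langle(\theta\,\partial_p\beta(\rho)+p\beta(\rho))\varphi_p\rangle\!\rangle=\langle\!\langle(\rho\beta'-\beta-\theta\beta''\rho_p^2)\varphi\rangle\!\rangle .\tag{7}$$

A cutoff in $p$ justifies this, because $|\beta(\rho)|\le C_\beta\rho$. Integrability of the last term follows by first taking $\varphi=1$ and $\beta$ convex.

The choice $\beta(\rho)=\rho$ gives the flux balance

$$\langle\!\langle(\theta\rho_p+p\rho)\varphi_p\rangle\!\rangle=0 .\tag{8}$$

Let $A(s)=\langle\!\langle\mathbf 1_{\rho>s}\rangle\!\rangle$. The choice $\varphi=1$ gives, for every $b\ge0$,

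$$\theta\langle\!\langle b(\rho)\rho_p^2\rangle\!\rangle\le\int_0^\infty s\,b(s)A(s)\,ds,\tag{9}$$

in fact with equality. For $b=1/s$ this reads

$$\langle\!\langle\rho_p^2/\rho\rangle\!\rangle\le1/\theta .\tag{10}$$

**Passage to the limit.** We first bound the tails. In (5), take $g(\kappa)=\kappa-MF_{\max}+M$ on $[\kappa_0,N]$, so that $g(Y)\asymp d+M$ there. Put $Q=\langle\!\langle\rho\,g(Y)^2\mathbf 1_K(Y)\rangle\!\rangle$. By (8) and (10),

$$\langle\!\langle p\rho\varphi_p\rangle\!\rangle\le C\sqrt Q .$$

Choose $\kappa_0$ so large that Lemma 2 applies with $\eta=1$ and $d\ge M$. Then $p\ge cg(Y)$, so the left side is at least $cQ$. Hence $Q\le C$.

To include the gaps of $K$, divide each vertical line into intervals of length $\ell\asymp\varepsilon/d$. The set $Y\in K$ fills a fixed fraction of each interval. On such an interval,

$$\int\rho\,dp\le C\int_{Y\in K}\rho\,dp+C\ell^2\int(\partial_p\sqrt\rho)^2dp .$$

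Since $\ell(d+M)\le C$, summing and letting $N\to\infty$ gives

$$\langle\!\langle(d+M)^2\rho\,\mathbf 1_{Y\ge\kappa_0}\rangle\!\rangle\le C .\tag{11}$$

The lower end is treated alike. Thus $\langle\!\langle p^2\rho_\gamma\rangle\!\rangle$ is bounded in $\gamma$.

Next we use a device from [17] and write (6) as

$$(\partial_t+p\,\partial_q-\partial_p^2)\rho=\partial_p\big[(U'-\tilde f)\rho+\gamma(\theta\rho_p+p\rho)-\rho_p\big].$$

For fixed $\varepsilon$ and $\gamma\le1$, the bracket is bounded in $L^1$. The operator on the left has a Gaussian kernel. The derivative of this kernel in the initial momentum has $L^1$ norm $O(t^{-1/2})$.

Duhamel's formula over a time $\delta$ thus expresses $\rho$ as a Gaussian smoothing of a probability density, plus $O(\sqrt\delta)$ in $L^1$. After averaging over $\delta$ with a smooth weight, the smoothed terms are bounded and equicontinuous on compact sets. Together with (11), this makes $\{\rho_\gamma\}$ relatively compact in $L^1$ with weight $1+|p|$.

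From now on, $\rho$ is any limit of $\rho_\gamma$ along a sequence $\gamma\to0$, and $V=\langle\!\langle p\rho\rangle\!\rangle$. Every limit point of $V_\gamma$ has this form, and all our estimates are uniform in the choice of the limit. The density $\rho$ is invariant. It satisfies (9) and (10) by lower semicontinuity.

**Upper bound.** Let $v$ be invariant, with $v_p\in L^1$. Differentiating $Xv=0$ shows that, along almost every trajectory, $y=v_p$ satisfies

$$\dot y=-v_q,\qquad \ddot y+U''(q)y=0,\qquad |y(t)|+|\dot y(t)|\le C\int_t^{t+1}|y| .\tag{12}$$

In particular, $\rho$ belongs to $W^{1,1}$ of the cylinder, with norm bounded in $t$. Hence the level

$$s_*=\operatorname*{ess\,sup}_{p,t}\ \min_q\rho(q,p,t)$$

is finite.

At large momentum, (12) can be improved. If $|p(t)|\ge R$, $L\le cR$ and $L^2\le RM$, then

$$|\dot y(t)|\le CL^{-2}\int_t^{t+L}|y| .\tag{13}$$

To see this, denote the integral by $S$ and put $e=p\dot y-\dot py$. Then

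$$\frac d{dt}\frac yp=\frac e{p^2},\qquad \dot e=-y\,\frac{d\tilde f}{dt}.$$

On $[t,t+L]$, the momentum changes by at most a factor of two, and $e$ changes by at most $CS/M$. The first and last thirds of the interval contain points where $|y|\le3S/L$. Integrating between these points gives

$$|e/p|\le CS\big(L^{-2}+(RM)^{-1}\big)\le CS/L^2$$

throughout the interval. It follows that $|y|\le CS/L$, and $\dot y=(e+\dot py)/p$ gives (13).

**Lemma 3.** *Let $v$ be invariant, with $0\le v\le1$ and $v,v_p\in L^1$. Suppose that $v$ has a zero on almost every horizontal circle and equals 1 on a set of area $a$. Put $a_0=8\pi I_s$. Then*

$$\langle\!\langle|v_p|\rangle\!\rangle\ge W(a):=\begin{cases}c\sqrt a,&a\le a_0,\\ c\,a\sqrt{M\max(a,M)},&a>a_0.\end{cases}\tag{14}$$

*Proof.* We have $v\le\int|v_q|\,dq$ and $v\le\int|v_p|\,dp$. So $a\le\|v_q\|_1\|v_p\|_1$ at almost every time, and (12) gives the first bound.

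For the second, take $R$ and $L$ to be suitable small multiples of $\max(a,M)$ and $\sqrt{M\max(a,M)}$. By (13) and preservation of area,

$$\langle\!\langle v\,\mathbf 1_{|p|\ge R}\rangle\!\rangle\le2\pi\langle\!\langle|v_q|\mathbf 1_{|p|\ge R}\rangle\!\rangle\le CL^{-1}\langle\!\langle|v_p|\rangle\!\rangle .$$

It remains to bound the left side below by $ca$. If $a\ge M$, this holds because the strip $|p|<R$ has area at most $a/2$.

Let $a_0<a<M$, and choose $\tau_0$ with $f(\tau_0)\ne0$. At this moment at least half of $\{v=1\}$ lies in $H_0>0$. There $\dot H_0=\tilde fp$ and $|p|\ge\sqrt{2H_0}$. So, in one of the two directions of time, $\sqrt{2H_0}$ grows at a rate at least $|\tilde f|$ while $f$ keeps its sign. Each such trajectory has $|p|\ge cM$ during a fixed fraction of the period. ∎

We now use Talenti's level-set method [18]. For $s>s_*$, apply Lemma 3 to $v=\min\{(\rho-s)_+/\delta,1\}$. By the Cauchy–Schwarz inequality and (9),

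$$\langle\!\langle|v_p|\rangle\!\rangle^2\le\frac{(s+\delta)A(s)}\theta\cdot\frac{A(s)-A(s+\delta)}\delta .$$

Let $\delta\to0$. For almost every $s>s_*$ with $A(s)>0$, we obtain

$$\frac1s\le-\frac{A(s)A'(s)}{\theta\,W(A(s))^2}.\tag{15}$$

Since $\int_0^\infty a\,W(a)^{-2}da\le C$, integration shows that $s_*>0$ and $\rho\le Cs_*$.

Boundedness allows us to pass to the limit in (8). Use (7) for $\rho_\gamma$, with $\beta(s)=s$ for $s\le N=2\sup\rho$ and $\beta$ constant for $s\ge2N$. By (9), the right side is bounded by a constant times the mean area of $\{\rho_\gamma>N\}$, which tends to zero. Also $\partial_p\beta(\rho_\gamma)\to\rho_p$ weakly in $L^2$. So (8) holds for $\rho$ and every admissible $\varphi$.

**Lower bound.** We apply the flux balance to separate components of level sets, in the spirit of the Prandtl–Batchelor argument [19]. Since $\rho$ may be nonsmooth, we need two facts about planar sets of finite perimeter [20]. Both hold up to null sets.

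- Such a set splits uniquely into countably many indecomposable components. Their reduced boundaries partition its reduced boundary, and every indecomposable subset lies in one component.
- A bounded indecomposable set is the interior of a rectifiable Jordan curve with countably many disjoint holes removed. Each hole is also the interior of a rectifiable Jordan curve. These curves make up its reduced boundary.

For almost every $s>0$, the set $\{\rho>s\}$ has finite perimeter. Because $\rho\in W^{1,1}$, arbitrarily distant horizontal circles on which $\rho<s$ cut it into bounded pieces. The map $(q,p)\mapsto e^{p+iq}$ therefore transfers both facts to the cylinder, and all components are bounded.

Fix such a level $s_1<s_*$. At some time, $\rho>s_1$ on a family of horizontal circles of positive measure. Almost every one of them misses the reduced boundary, so it lies in one component. Thus some component $\Omega_{s_1}$ separates the two ends of the cylinder. For almost every $s<s_1$, let $\Omega_s$ be the component of $\{\rho>s\}$ containing it. The complement of $\Omega_s$ consists of an upper region $G_s^+$, a lower region $G_s^-$, and a union $G_s^0$ of bounded holes.

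The map $\Pi$ permutes the components. If $\Pi\Omega_s\ne\Omega_s$, then $\Pi\Omega_s$ lies in $G_s^+$ or $G_s^-$, since it too separates the ends. In the first case $\Pi G_s^-\supset G_s^-\cup\Omega_s$, which contradicts zero net flux. The second case is symmetric. So $\Omega_s$, $G_s^\pm$ and $G_s^0$ are invariant. The boundaries of $G_s^\pm$ are invariant circles $p=\psi_s^\pm$.

Let $G_s$ be any one of these three complementary families, transported by the flow. It is measurable in $s$, since $\Omega_s$ and $G_s^\pm$ are monotone. For continuous $\zeta\ge0$ with compact support in $(0,s_1)$, put

$$\varphi=\int\zeta(s)\mathbf 1_{G_s}\,ds .$$

For almost every $s$, on the reduced boundary of $G_s$ we have $\rho=s$, and the outer normal is $\nabla\rho/|\nabla\rho|$. The coarea formula gives

$$|\varphi_p|\le\zeta(\rho)|\rho_p|,\qquad \langle\!\langle\rho_p\varphi_p\rangle\!\rangle\le0 .$$

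Thus $\varphi$ is admissible, and (8) yields

$$0\le\langle\!\langle p\rho\varphi_p\rangle\!\rangle=\int s\,\zeta(s)\,\langle\!\langle p\,\partial_p\mathbf 1_{G_s}\rangle\!\rangle\,ds .$$

The last average equals $-|G_s^0|$ for the holes, and $\pm\langle\int\psi_s^\pm dq\rangle$ for $G_s^\pm$. Hence, for almost every $s<s_1$, there are no holes, and the actions of $\psi_s^-$ and $\psi_s^+$ enclose $\langle\Phi\rangle$.

Now let $s$ and $s_1$ tend to $s_*$. The annuli $\Omega_s$ have area at most $1/s$ and uniformly Lipschitz boundaries, so a subsequence converges. We have proved the following.

**Theorem 1.** *For all $\varepsilon$ and $M$ in (3), every limiting density satisfies $\rho\le Cs_*$ almost everywhere, with $s_*>0$. There are invariant circles $\psi^-\le\psi^+$, with actions respectively at most and at least $\langle\Phi\rangle$, such that $\rho\ge s_*$ almost everywhere between them.*

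**Slow forcing.** From now on $\varepsilon\to0$. Fix a small $\eta>0$. Let $Z$ be the annulus between two circles of Lemma 2 with actions $J_\pm\pm2\eta+o(1)$. All orbits on these circles are dense, so the circles $\psi^\pm$ cannot cross them. By Lemma 1 and Theorem 1, $\rho\ge s_*$ on $Z$ outside a set of area at most $C\eta$.

For the limiting density, the proof of (11) works down to the boundary of $Z$. Indeed, $\rho$ is constant on almost every circle $Y=\kappa\in K$. So the lower bound on $\langle\!\langle p\rho\varphi_p\rangle\!\rangle$ needs only the mean of $p$ over $q$ and $t$ on that circle. This mean is $d+M(F_{\max}-\langle F\rangle)+o(1)\ge c(d+M)$. Hence

$$\langle\!\langle(M^2+p^2)\rho\,\mathbf 1_{Z^c}\rangle\!\rangle\le C_\eta,\qquad s_*\asymp1/M .\tag{16}$$

For the second relation, note that $\rho\ge s_*$ on an area at least $cM$. On the other hand, $\rho\le Cs_*$, and half of the mass lies in $|p|\le CM$.

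**Lemma 4.** *Let $M=1$ or $M=1/\varepsilon$. Consider a fixed compact family of rotations or oscillations covered by Lemma 2. Suppose that constant multiples of $\rho$ are bounded there, with $p$-derivatives bounded in $L^2(dq\,dp\,d\tau)$. Then each of their weak limits is an absolutely continuous function $r(J)$, and*

$$\theta\,\langle I/\omega\rangle\,r'+\langle I\rangle\,r=0,\tag{17}$$

*where the averages are taken at fixed $J$.*

*Proof.* The density is a function of $Y$ outside a set of vanishing measure, and $Y\to J$ in $C^1$. So the limit is a function $r(J)$. It is absolutely continuous by the bound on the $p$-derivative.

For the functions (5), $\varphi_p\to g(J)J_p$ in $L^2$, where $J_p=p/\omega$. Thus (8) becomes

$$\langle\!\langle(\theta r'p^2/\omega^2+rp^2/\omega)\,g(J)\rangle\!\rangle=0 .$$

The mean of $p^2$ over a frozen orbit is $I\omega$, which gives (17). ∎

## 4. Average velocity under small forcing

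Let $M=1$. Define $\bar h(J)=\langle h(J-F)\rangle$ and

$$D(J)=\Big\langle\frac{J-F}{h'(J-F)}\Big\rangle,\qquad B_0=\frac1{2\pi}\int_{H_0<0}\big(e^{-H_0/\theta}-1\big)\,dq\,dp .$$

Put $r=1$ on $[J_-,J_+]$. Beyond the endpoint $J_\pm$, put

$$r(J)=\exp\Big(-\frac1\theta\int_{J_\pm}^J\frac{u-\langle F\rangle}{D(u)}\,du\Big).\tag{18}$$

**Theorem 2.** *Let $U$ be analytic. As $\varepsilon\to0$, the density $\rho(q,p,\tau)$ converges weakly to $\sigma r(I+F(\tau))$ for $H_0>0$, and to $\sigma e^{-H_0/\theta}$ for $H_0<0$, where $\sigma$ is the normalizing constant. Moreover,*

$$V\to\frac{\int_{\mathbb R}r\,\bar h'\,dJ}{\int_{\mathbb R}r\,dJ+B_0}.\tag{19}$$

*Proof.* By Theorem 1, (10) and (16), the quantities $\sup\rho$, $\langle\!\langle\rho_p^2\rangle\!\rangle$ and $\langle\!\langle p^2\rho\rangle\!\rangle$ are bounded. Any weak limit $w$ is therefore a probability density with $w_p\in L^2$, and the velocity passes to the limit. In particular, $w$ is absolutely continuous on almost every vertical line.

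Invariance of $\rho$ reads

$$\varepsilon(\rho_\tau+f\rho_p)+p\rho_q-U'\rho_p=0 .$$

So $w$ is constant on orbits of $H_0$. For rotations, write $w=R(I,\tau)$. Test the equation with functions of $I$ and $\tau$, and divide by $\varepsilon$. The mean of $I_p=p/\omega$ over a rotation is 1. In the limit we obtain $R_\tau+fR_I=0$ for $|I|>I_s$.

In each family of oscillations, $\omega$ is analytic and tends to zero at the outer separatrix. Thus $\omega'\ne0$ outside a countable set of levels. Lemma 4 shows that $we^{H_0/\theta}$ is locally constant off these levels. By absolute continuity in $p$, this function is independent of $p$ in $H_0<0$. It is then locally constant in $(q,\tau)$. Since $\{U<0\}$ is connected, it equals a single constant $\sigma$.

Continuity across the separatrix gives $R(\pm I_s,\tau)=\sigma$. Extend $R$ by $\sigma$ to $|I|\le I_s$. The extension has no jump, so it solves $R_\tau+fR_I=0$ on the whole line. Hence $R$ is an absolutely continuous function of $I+F(\tau)$. This function equals $\sigma$ on the union of the intervals $[F(\tau)-I_s,F(\tau)+I_s]$, which is $[J_-,J_+]$.

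Outside this interval, Lemma 4 gives (18). The total mass is $2\pi\sigma(\int r\,dJ+B_0)$. The mean velocity is $h'(I)$ on a rotation and zero on an oscillation. This proves (19). ∎

In particular, the limiting density is constant on the chaotic domain $\{H_0>0,\ J_-<J<J_+\}$, whose area is $2\pi\Delta$. Divide the displacement accumulated in this domain by the time spent there. At every temperature, the ratio tends to

$$\frac{\bar h(J_+)-\bar h(J_-)}\Delta=\frac{\langle h(J_+-F)-h(F-J_-)\rangle}{F_{\max}-F_{\min}} .\tag{20}$$

This is the small-force formula of [5]. The full velocity (19) differs from it because the bath also populates the wells and the regular rotations.

## 5. The case of forcing of order one

For large $M$ the chaotic domain carries almost all the mass. The leading correction comes from particles that remain trapped during the whole period.

For the harmonic potential with $\max|f|<\omega_0^2$, let $2\pi I_m$ be the least area, over $\tau$, of the oscillation domain of $H_0-f(\tau)q$. Let $\omega(I,\tau)$ be the frequency in that domain, and put

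$$B=\int_0^{I_m}\bigg[\exp\Big(\frac1\theta\int_I^{I_m}\frac{du}{\langle1/\omega(u,\tau)\rangle}\Big)-1\bigg]dI .\tag{21}$$

If $\max|f|\ge\omega_0^2$, put $B=0$.

**Theorem 3.** *Fix $\theta>0$, and let $m$ be as in (2).*

*(a) For small $\varepsilon$, uniformly in $1\le M\le1/\varepsilon$, the density $\rho$ is within $O(1/M)$ in $L^1$ of the uniform density on the strip $MF_{\min}\le p+\Phi\le MF_{\max}$, and*

$$V=Mm+O(1).\tag{22}$$

*(b) If $M=1/\varepsilon$ and $f(\tau)\notin[\min U',\max U']$ for some $\tau$, then $V=m/\varepsilon+o(1)$.*

*(c) If $M=1/\varepsilon$ and the potential is harmonic, then*

$$V=\frac m\varepsilon-\frac{mB}{F_{\max}-F_{\min}}+o(1).\tag{23}$$

*Proof.* (a) The boundaries of $Z$ are uniformly Lipschitz graphs with means $J_\pm\pm2\eta-\Phi+o(1)$. Integrating between them gives

$$|Z|=2\pi M\Delta+O(1),\qquad \langle\!\langle p\,\mathbf 1_Z\rangle\!\rangle=|Z|\,(Mm+o(1))+O(1).\tag{24}$$

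Also, $Z$ differs from the strip by a set of bounded area.

The negative part of $\rho/s_*-1$ has integral at most $C\eta$ over $Z$. Call its positive part the *excess*. The integral of the excess over $Z$ is

$$\frac1{s_*}\int_{s_*}^{Cs_*}|Z\cap\{\rho>s\}|\,ds .$$

Levels with $A(s)\le a_0$ contribute $O(1)$. By (14) and (15), the other levels contribute at most

$$C\int_{a_0}^\infty\frac{\min(a,CM)\,a\,da}{a^2M\max(a,M)}\le\frac CM .\tag{25}$$

Thus $\int_Z|\rho/s_*-1|\le C$. Since $|p|\le CM$ on $Z$, part (a) follows from (16) and (24).

(b) Let $M=1/\varepsilon$, and choose $\tau_0$ with $f(\tau_0)\ne0$. Let $\mathcal O$ be the set of points whose forward trajectories under $\ddot q=f(\tau_0)-U'$ never enter $H_0>0$. We claim that, at $\tau=\tau_0$, the excess has integral $o(1)$ over $Z\setminus\mathcal O$.

Fix $\delta>0$. Suppose that $\{\rho>(1+\delta)s_*\}\setminus\mathcal O$ has area at least $\alpha>0$ along a sequence $\varepsilon\to0$. By continuous dependence on the force, a subset of area at least $\alpha/2$ enters $H_0>0$ within a time independent of $\varepsilon$. These trajectories are then accelerated as in the proof of Lemma 3.

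So, for $s_*<s<(1+\delta)s_*$, we may replace $W$ in (15) by $\max(W,c_\alpha M)$. This gives

$$\log(1+\delta)\le\frac1\theta\int_0^\infty\frac{a\,da}{\max(W(a),c_\alpha M)^2}\to0,$$

a contradiction. Levels above $(1+\delta)s_*$ therefore contribute $o(1)$ outside $\mathcal O$. Lower levels contribute at most $\delta a_0+C/M$, by (25). This proves the claim.

Under the hypothesis of (b), we can choose $\tau_0$ so that $\mathcal O$ is empty. Then $\int_Z|\rho/s_*-1|\le C\eta+o(1)$. Equations (16) and (24) give $V=Mm+O(\eta)+o(1)$, and $\eta$ is arbitrary.

(c) Choose $\tau_0$ at which $|f|$ is largest. If $|f(\tau_0)|\ge\omega_0^2$, then $\mathcal O$ has zero area and the preceding argument applies.

Otherwise, up to a null set, $\mathcal O$ is the oscillation domain at $\tau_0$. The area of the oscillation domain decreases with $|f|$, so $|\mathcal O|=2\pi I_m$. The function $\langle\omega\rangle$ is analytic on $[0,I_m)$. At the bottom $q_0(\tau)$ of the well, the standard anharmonic correction is

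$$\partial_I\omega=-\frac18-\frac5{24}\tan^2q_0<0 .$$

Hence $d\langle\omega\rangle/dI$ has only isolated zeros. Lemma 2 supplies invariant discs with areas arbitrarily close to $2\pi I_m$.

Since $F_{\min}<F(\tau_0)<F_{\max}$, the circles $\psi^\pm$ lie at $\pm p\ge cM$ when $\tau=\tau_0$. The discs therefore lie between them, and $\rho\ge s_*$ in the discs at all times.

Put $w=\max(\rho/s_*,1)$. By (9), (16) and the bound on the excess,

$$\theta\langle\!\langle w_p^2\rangle\!\rangle\le\frac1{s_*^2}\int_{s_*}^{Cs_*}sA(s)\,ds\le C .$$

By Lemma 4, any weak limit of $w$ on the oscillations with $I<I_m$ is a function $r(I)$ with $\theta\langle1/\omega\rangle r'+r=0$. Absolute continuity in $p$ carries this equation across the zeros of the twist.

Outside these oscillations the limit equals 1, by the claim in (b) and the invariance of the discs. Continuity in $p$ then gives $r(I_m)=1$. So $r$ is the exponential in (21).

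Thus, up to an $L^1$ error $O(\eta)+o(1)$, the function $\rho/s_*-1$ on $Z$ has mass $2\pi B$ and is supported at bounded $p$. Using (16) and (24), we find

$$1=s_*\big(|Z|+2\pi B+O(\eta)+o(1)\big),\qquad V=s_*|Z|\,Mm+O(\eta)+o(1).$$

Eliminate $s_*$ and use $|Z|=2\pi M\Delta+O(1)$. Letting first $\varepsilon$ and then $\eta$ tend to zero gives (23). ∎

## 6. Summary

For a slowly forced particle in a periodic potential, the domain swept by the separatrix or the resonance is asymptotically a single region without invariant circles. When the coupling to a heat bath tends to zero, the stationary density is asymptotically constant on the chaotic part of this domain. In this limit both velocity formulas of [5] follow without a statistical hypothesis, for every initial condition and every positive temperature.

For a small force, the full velocity is given by (19). Formula (22) covers all amplitudes from $\varepsilon$ to one with a bounded error. Formula (23) gives the next term for the harmonic potential.

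The proof does not say how small $\gamma$ must be at a given $\varepsilon$. It also does not determine the behavior of an individual trajectory at exactly zero friction.
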